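\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of blow-up on manifolds with umbilic boundary]{A short proof of blow-up for the linearly perturbed Yamabe problem on manifolds with umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghimenti, Micheletti and Pistoia on blowing-up solutions of the linearly perturbed scalar-flat Yamabe problem, when the boundary is umbilic and the Weyl tensor has no zeros on it. The proof uses the uncorrected bubble and only the second order jet of the metric. It covers all dimensions $n\ge9$ and every perturbation which is positive at some boundary point.
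\end{abstract}

\maketitle

\section{Introduction}

By the solution of the Yamabe problem, due to Yamabe, Trudinger, Aubin and Schoen (see \cite{LP}), every conformal class on a closed manifold contains a metric of constant scalar curvature. On a compact connected manifold $(M,g)$ of dimension $n\ge3$ with boundary, Escobar \cite{E} asked for a conformal metric which is scalar-flat and gives $\partial M$ constant mean curvature. This leads to the search for positive solutions of
\begin{equation}\label{eq:Y}
\left\{\begin{array}{ll}
L_gv:=-\Delta_gv+\frac{n-2}{4(n-1)}R_gv=0&\text{in }M\\[2pt]
B_gv:=\partial_\nu v+\frac{n-2}{2}h_gv=\mathfrak c\,v^{\frac n{n-2}}&\text{on }\partial M.
\end{array}\right.
\end{equation}
Here $R_g$ is the scalar curvature, $h_g$ the mean curvature, $\nu$ the outer unit normal and $\mathfrak c$ a constant. For existence results we refer to Escobar \cite{E}, Marques \cite{M} and Almaraz \cite{A1}. The quadratic form of the problem is
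\[
E_g(u):=\int_M\Big(|\nabla u|^2+\frac{n-2}{4(n-1)}R_gu^2\Big)dv_g+\frac{n-2}2\int_{\partial M}h_gu^2d\sigma_g,
\]
and $(M,g)$ is of \emph{positive type} if $E_g$ has a positive infimum among the functions whose trace has norm one in $L^{\frac{2(n-1)}{n-2}}(\partial M)$.

For manifolds of positive type other than the conformal ball, one asks whether the solutions of \eqref{eq:Y} form a compact set. Felli and Ould Ahmedou \cite{FO} proved this for locally conformally flat manifolds with umbilic boundary, and Almaraz \cite{A2} for $n\ge7$ when no boundary point is umbilic. Ghimenti and Micheletti \cite{GM1} proved it for $n>8$ when the boundary is umbilic and the Weyl tensor has no zeros on it. Almaraz \cite{A3} found counterexamples for $n\ge25$. Gong, Kim, Musso and Wei \cite{GKMW} recently found counterexamples for $n\ge15$, and with umbilic boundary for $n\ge22$.

A related question is whether compactness survives a perturbation of the mean curvature term. Given a smooth function $\gamma$ and a small $\eps>0$, consider
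\begin{equation}\label{eq:P}
\left\{\begin{array}{ll}
L_gv=0&\text{in }M\\[2pt]
B_gv+\eps\gamma v=(n-2)v^{\frac n{n-2}}&\text{on }\partial M.
\end{array}\right.
\end{equation}
We say that a family $(v_\eps)$ \emph{blows up at $q_0$} if $v_{\eps_m}(x_m)\to+\infty$ for some $\eps_m\to0$ and $x_m\to q_0$. Ghimenti, Micheletti and Pistoia constructed such families of solutions, first for non-umbilic boundary \cite{GMP1}. Then, in \cite[Theorem 1]{GMP2}, they treated umbilic boundary, assuming that $n\ge11$, that $\gamma>0$ on $\partial M$ and that the Weyl tensor has no zeros on $\partial M$. For negative $\gamma$ there is compactness instead \cite{GM2}. The aim of this paper is a simpler proof of the theorem of \cite{GMP2}, in the following slightly more general form.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of positive type and dimension $n\ge9$. Assume that $\partial M$ is umbilic and that the Weyl tensor of $g$ is nonzero at each point of $\partial M$. Let $\gamma$ be a smooth function which is positive at some point of $\partial M$. Then \eqref{eq:P} has a positive solution $v_\eps$ for every sufficiently small $\eps>0$, and $(v_\eps)$ blows up at a point $q_0\in\partial M$ as $\eps\to0$. Moreover $(v_\eps)$ is bounded in $H^1(M)$, and $\max_{\partial M}v_\eps\ge c\,\eps^{-\frac{n-2}6}$ with $c>0$ independent of $\eps$.
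\end{thm}

Some comments are in order.
\begin{itemize}
\item[(1)] A bubble of width $\delta$ solves the unperturbed problem up to an error of order $\delta^2$. The remainder therefore changes the energy at order $\delta^4$, which is also the order of the Weyl term. In \cite{GMP2} this is handled by adding a correction to the bubble. The correction solves a linear problem on the half-space, and one needs its existence, its decay, its dependence on the base point and the sign of its energy. We use no correction. Our remainder is a \emph{minimizer} of a convex functional, so it can only lower the energy, and by no more than the square of the error. These two inequalities already force the reduced functional to have an interior maximum.

\item[(2)] Reduction by convexity followed by maximization goes back to Castro and Lazer \cite{CL}. For bubbles, the remainder was found by constrained minimization by Bahri \cite{Ba} and Rey \cite{R}; see \cite{CMP} for a recent use. Here a logarithm in the functional and a penalty of finite rank replace the constraints, so no projections are needed.

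\item[(3)] The fourth order term in the energy of the bubble, and its sign for $n\ge9$, are due to Marques \cite{M}. We derive them again, without the fourth order expansion of the metric and the identities for derivatives of the curvature used in \cite{M,GMP2}. To do so we borrow from Brendle \cite{Br} (see also \cite{A3,GKMW}) the idea of writing the metric as the exponential of a trace-free matrix. The terms which are linear in this matrix then cancel.

\item[(4)] The sufficiency of $\max_{\partial M}\gamma>0$ was expected in \cite{GMP2}, and agrees with the result of Esposito, Pistoia and V\'etois \cite{EPV} on closed manifolds. It is observed in \cite{GM3} that the method of \cite{GMP2} extends to $n\ge8$. We do not treat $n=8$.

\item[(5)] The whole family $(v_\eps)$ concentrates. A subsequence is needed only to make the concentration points converge, as in \cite[Theorem 1.1]{EPV}. We read the statement in \cite{GMP2} in the same sense: its proof selects a maximum point of a limit function, which determines $q_0$ for the whole family when that maximum is isolated. Remark \ref{rem:loc} gives the corresponding refinement here.
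\end{itemize}

Section \ref{sec:pre} introduces the bubbles and the functional. We minimize over the remainder in Section \ref{sec:red}, compute the energy of a bubble in Section \ref{sec:en}, and maximize over the bubbles in Section \ref{sec:end}. Two standard lemmas are proved in the Appendix.

\section{Preliminaries and variational framework}\label{sec:pre}

\begin{notations}
The indices $i,j,l,s$ run from $1$ to $n-1$, the indices $a,b,c,d$ from $1$ to $n$, and repeated tensor indices are summed. Points of $\R^n_+$ are written $y=(z,t)$, with $z\in\R^{n-1}$ and $t=y_n\ge0$. Integrals in $dy$ are over $\R^n_+$, and integrals in $dz$ are over $\{t=0\}$ unless stated otherwise. We set
\[
c_n=\frac{n-2}{4(n-1)},\qquad p=\frac{2(n-1)}{n-2}=\frac1{2c_n},\qquad p'=\frac{2(n-1)}n.
\]
The positive constants $c,C$ and all $O(\cdot)$ are uniform in $\eps$, $\delta$ and $q\in\partial M$.
\end{notations}

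For $\tilde g=\Lambda^{\frac4{n-2}}g$ one has
\begin{equation}\label{eq:conf}
E_g(\Lambda u)=E_{\tilde g}(u),\qquad d\sigma_{\tilde g}=\Lambda^pd\sigma_g,
\end{equation}
and $\Lambda u$ solves \eqref{eq:P} exactly when $u$ solves the same problem for $\tilde g$ and $\Lambda^{-\frac2{n-2}}\gamma$. So Theorem \ref{thm:main} is conformally invariant. Take for $\Lambda$ the positive first eigenfunction of $L_g$ under the condition $B_g\Lambda=0$. Its eigenvalue is positive, because $E_g(\Lambda)>0$. Hence we may assume that
\[
R_g>0\quad\text{and}\quad h_g=0.
\]
The boundary, being umbilic, is then totally geodesic. We give $H^1(M)$ the Hilbert norm $\|u\|=E_g(u)^{1/2}$, which satisfies $\|u\|\ge\|\nabla u\|_{L^2}$.

We need only the following second order version of the conformal Fermi coordinates of \cite{M}. Its proof is in the Appendix.

\begin{lem}\label{lem:coord}
There is $\rho>0$ with the following property. Given $q\in\partial M$ and an orthonormal basis $(e_i)$ of $T_q\partial M$, there are a chart $y=y_q$ centered at $q$ with image $\{y\in\R^n_+:|y|<2\rho\}$, and a positive function $\Lambda_q$ on its domain. They satisfy $\partial_{z_i}=e_i$ at $q$ and $\Lambda_q(q)=1$. The matrix of $\tilde g=\Lambda_q^{\frac4{n-2}}g$ in this chart is $e^{k}$, where $k$ is smooth and symmetric and
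\begin{equation}\label{eq:k}
\tr k=0,\qquad k_{in}=0,\qquad \partial_tk|_{t=0}=0,\qquad k=K+O(|y|^3).
\end{equation}
The entries of $K$ are homogeneous quadratic polynomials with
\begin{equation}\label{eq:K}
K_{an}=0,\qquad K_{ij}=A_{ij}(z)+t^2T_{ij},\qquad A_{ij}z_j=0,\qquad\partial_jA_{ij}=0,
\end{equation}
and $K\ne0$ if the Weyl tensor is nonzero at $q$. All these objects depend smoothly on $q$ and the basis. A change of basis acts orthogonally on $z$ and leaves $t$ and $\Lambda_q$ unchanged.
\end{lem}

In particular $\tilde g$ has volume element $dy$, boundary area element $e^{-k_{nn}/2}dz$ and zero mean curvature, and $k_{nn}=O(|y|^3)$.

The standard bubble is
\[
U=D^{-\frac{n-2}2},\qquad D=(1+t)^2+|z|^2.
\]
It is harmonic, and $\partial_tU=-(n-2)U^{p-1}$ on $\{t=0\}$. We put
\[
N_0=\int U^pdz,\qquad\kappa=\int|\nabla U|^2dy=(n-2)N_0.
\]
Translations and dilations of $U$ give the functions
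\[
j_i=\partial_iU,\qquad j_n=\frac{n-2}2U+y\cdot\nabla U.
\]
Let $\mathcal D=\{\psi\in L^{\frac{2n}{n-2}}(\R^n_+):\nabla\psi\in L^2\}$. The well known nondegeneracy of $U$ (see e.g. \cite{A3,GMP1}) will be used in the following form, also proved in the Appendix.

\begin{lem}\label{lem:Q}
The quadratic form
\[
\mathcal Q(\psi)=\int|\nabla\psi|^2dy-n\int U^{p-2}\psi^2dz+\frac{2(n-1)}{N_0}\Big(\int U^{p-1}\psi\,dz\Big)^2
\]
is nonnegative on $\mathcal D$, and vanishes only on the span of $j_1,\dots,j_n$.
\end{lem}

Fix a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|y|\le\rho/2$ and $\chi=0$ for $|y|\ge\rho$. For $\xi=(\delta,q)\in(0,\frac12)\times\partial M$ let
\[
U_\delta(y)=\delta^{-\frac{n-2}2}U(y/\delta),\qquad w=\chi U_\delta,\qquad W_\xi=\Lambda_q\cdot(w\circ y_q).
\]
The function $W_\xi$, extended by zero, is independent of the basis and smooth in $\xi$. On $\{|y|\ge\rho/2\}$ the function $w$ and its derivatives are $O(\delta^{\frac{n-2}2})$. All the weighted integrals of $U$ and $\nabla U$ which arise below by scaling are finite because $n\ge9$.

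Set $N(u)=\int_{\partial M}(u^+)^pd\sigma_g$. On the open set $\{N>0\}\subset H^1(M)$ we consider the $C^2$ functional
\[
J_\eps(u)=\frac12\big(\|u\|^2-\kappa\big)+\frac\eps2\int_{\partial M}\gamma u^2d\sigma_g-\frac\kappa p\log\frac{N(u)}{N_0}.
\]
The logarithm produces the last term of $\mathcal Q$, which removes the negative direction of the usual functional. A critical point $u$ of $J_\eps$ is a weak solution of
\[
L_gu=0,\qquad\partial_\nu u+\eps\gamma u=(n-2)\frac{N_0}{N(u)}(u^+)^{p-1}.
\]
For small $\eps$, testing with $u^-$ gives $u\ge0$. Therefore
\begin{equation}\label{eq:v}
v=\big(N_0/N(u)\big)^{\frac1{p-2}}u
\end{equation}
is a nonzero, nonnegative weak solution of \eqref{eq:P}. By Cherrier's regularity theorem \cite{C}, such $H^1$ solutions are classical. The strong maximum principle and Hopf's lemma then give $v>0$ on $M$.

\section{The finite dimensional reduction}\label{sec:red}

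For $\phi\in H^1(M)$ we define
\[
\ell^\xi_a(\phi)=\delta^{-\frac n2}\int_{\partial M}(\chi j_a)\Big(\frac{y_q}\delta\Big)\,\phi\,d\sigma_g,\qquad
F_\eps(\xi,\phi)=J_\eps(W_\xi+\phi)+\frac12\sum_{a=1}^n\ell^\xi_a(\phi)^2.
\]
The kernel of $\ell^\xi_a$ is $O(\delta^{-n/2})$ and is supported in $\{|z|\le\rho\delta\}$. It is thus bounded in $L^{p'}(\partial M)$, and $|\ell_a^\xi(\phi)|\le C\|\phi\|$. On $\{t=0\}$ the function $j_n$ is radial and $(j_1,\dots,j_{n-1})$ is a radial multiple of $z$. Hence $F_\eps$ does not depend on the basis of $T_q\partial M$, and the matrix
\[
\mathcal G_{ab}=\int\chi\,j_aj_b\,dz
\]
is diagonal and positive definite. We will minimize $F_\eps(\xi,\cdot)$ near $\phi=0$, where its differential is $J_\eps'(W_\xi)$.

\begin{lem}\label{lem:err}
For small $\delta$ we have $N(W_\xi)=N_0+O(\delta^3)$ and
\[
\|J_\eps'(W_\xi)\|=O(\delta^2+\eps\delta).
\]
\end{lem}

\begin{proof}
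By \eqref{eq:conf} and $k_{nn}=O(|y|^3)$,
\begin{equation}\label{eq:N}
N(W_\xi)=\int w^pe^{-k_{nn}/2}dz=N_0-\frac\tau2+O(\delta^5),\qquad\tau:=\int k_{nn}w^pdz=O(\delta^3).
\end{equation}
Let $\|\phi\|=1$. Then $\psi=\phi/\Lambda_q$ is bounded in $H^1$ of the half-ball $\{|y|<\rho\}$. Using \eqref{eq:conf} and integrating $\nabla w\cdot\nabla\psi$ by parts, we find
\begin{equation}\label{eq:grad}
J_0'(W_\xi)\phi=\int\Big[(\tilde g^{ab}-\delta_{ab})\partial_aw\,\partial_b\psi+(c_nR_{\tilde g}w-\Delta w)\psi\Big]dy+\int\zeta\psi\,dz,
\end{equation}
where
\[
\zeta=(n-2)\chi U_\delta^{p-1}-\frac{\kappa}{N(W_\xi)}e^{-k_{nn}/2}w^{p-1}=O\big((\delta^3+|z|^3)U_\delta^{p-1}\big).
\]
We have $\tilde g^{ab}-\delta_{ab}=O(|y|^2)$, $R_{\tilde g}=O(1)$ and $\Delta w=O(\delta^{\frac{n-2}2})$. By scaling,
\[
\big\||y|^2\nabla w\big\|_{L^2(\R^n_+)}+\|w\|_{L^{\frac{2n}{n+2}}(\R^n_+)}=O(\delta^2),\qquad\|\zeta\|_{L^{p'}(\R^{n-1})}=O(\delta^3).
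\]
So \eqref{eq:grad} is $O(\delta^2)$, by the H\"older, Sobolev and trace inequalities. The term of $J_\eps'$ containing $\gamma$ is bounded by $C\eps\|w\|_{L^{p'}(\R^{n-1})}=O(\eps\delta)$.
\end{proof}

In particular $F_\eps$ is defined, and of class $C^2$ in $(\xi,\phi)$, when $\delta$ and $\|\phi\|$ are small.

\begin{lem}\label{lem:convex}
There is $r>0$ such that, whenever $\eps,\delta,\|\phi\|\le r$,
\[
\partial^2_\phi F_\eps(\xi,\phi)[\psi,\psi]\ge r\|\psi\|^2\quad\text{for all }\psi\in H^1(M).
\]
\end{lem}

\begin{proof}
With $u=W_\xi+\phi$, the left hand side equals
\begin{multline}\label{eq:hess}
\|\psi\|^2+\eps\int_{\partial M}\gamma\psi^2-\frac{(p-1)\kappa}{N(u)}\int_{\partial M}(u^+)^{p-2}\psi^2\\
+\frac{p\kappa}{N(u)^2}\Big(\int_{\partial M}(u^+)^{p-1}\psi\Big)^2+\sum_a\ell_a^\xi(\psi)^2.
\end{multline}
If the lemma fails, there are sequences $\eps_m,\delta_m,\|\phi_m\|\to0$, $q_m\in\partial M$ and $\|\psi_m\|=1$ along which \eqref{eq:hess} is at most $1/m$. Consider the rescalings
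\[
\hat\psi_m(y)=\delta_m^{\frac{n-2}2}\psi_m\big(y_{q_m}^{-1}(\delta_my)\big),\qquad|y|<\rho/\delta_m.
\]
Their $L^{\frac{2n}{n-2}}$ norms and the $L^2$ norms of their gradients are bounded. So a subsequence converges to some $\psi\in\mathcal D$, weakly in $H^1$ of each half-ball and strongly in $L^2_{\rm loc}(\R^{n-1})$. The rescaled metrics tend locally uniformly to the Euclidean one and $R_g>0$, so $\int|\nabla\psi|^2dy\le\liminf\|\psi_m\|^2=1$.

We pass to the limit in \eqref{eq:hess}. Since $u_m^+-W_{\xi_m}\to0$ in $L^p(\partial M)$, we have $N(u_m)\to N_0$, and H\"older's inequality lets us replace $u_m^+$ by $W_{\xi_m}$. By the same inequality, the region $|z|>R\delta_m$ contributes to the two integrals containing $W_{\xi_m}$ an amount which tends to zero as $R\to\infty$, uniformly in $m$. On $|z|\le R\delta_m$ we use the strong convergence. Thus \eqref{eq:hess} equals
\begin{equation}\label{eq:limit}
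\Big(\|\psi_m\|^2-\int|\nabla\psi|^2dy\Big)+\mathcal Q(\psi)+\sum_a\Big(\int\chi j_a\psi\,dz\Big)^2+o(1).
\end{equation}
The three terms are nonnegative and independent of $m$, so they all vanish. By the second and Lemma \ref{lem:Q}, $\psi$ is a combination of the $j_a$. By the third and the invertibility of $\mathcal G$, $\psi=0$. But then the first term equals $1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:red}
There is $\delta_0>0$ such that, for $\eps,\delta<\delta_0$, the function $F_\eps(\xi,\cdot)$ has a unique minimum point $\Phi=\Phi_{\eps,\xi}$ in $\{\|\phi\|\le r\}$. It is $C^1$ in $\xi$, and it satisfies $\partial_\phi F_\eps(\xi,\Phi)=0$ and $\|\Phi\|=O(\delta^2+\eps\delta)$. The reduced functional $I_\eps(\xi):=F_\eps(\xi,\Phi)$ satisfies
\begin{equation}\label{eq:sandwich}
J_\eps(W_\xi)-C(\delta^2+\eps\delta)^2\le I_\eps(\xi)\le J_\eps(W_\xi).
\end{equation}
\end{prop}

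\begin{proof}
A continuous strictly convex function on a closed ball of a Hilbert space has exactly one minimum point. With $\eta=\|J_\eps'(W_\xi)\|$, Lemma \ref{lem:convex} gives
\[
0\ge F_\eps(\xi,\Phi)-F_\eps(\xi,0)\ge-\eta\|\Phi\|+\frac r2\|\Phi\|^2\ge-\frac{\eta^2}{2r}.
\]
By Lemma \ref{lem:err} this proves \eqref{eq:sandwich} and $\|\Phi\|\le2\eta/r=O(\delta^2+\eps\delta)$. For small $\delta_0$ the point $\Phi$ is therefore interior, and it is the only zero of $\partial_\phi F_\eps(\xi,\cdot)$ in the ball. Since $\partial_\phi^2F_\eps$ is invertible, the implicit function theorem shows that $\Phi$ is $C^1$ in $\xi$.
\end{proof}

\section{The reduced functional}\label{sec:en}

In view of \eqref{eq:sandwich}, only the energy of the bubble itself has to be computed.

\begin{lem}\label{lem:energy}
We have
\[
J_\eps(W_\xi)=B\gamma(q)\eps\delta-\beta(q)\delta^4+O(\eps\delta^2+\delta^5),
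\]
where $B=\frac12\int U^2dz$ and, with $A$ and $T$ as in \eqref{eq:K},
\[
\beta(q)=\frac{c_n}2\int\Big(\frac14|\partial A|^2+\frac{n-8}{n-2}\,t^2|T|^2\Big)U^2dy.
\]
Moreover $\min_{\partial M}\beta>0$.
\end{lem}

\begin{proof}
The last claim holds because $\beta$ is continuous, $n>8$, and $K\neq0$ for every $q$. The perturbation contributes
\[
\frac\eps2\int\big(\gamma(q)+O(|z|)\big)w^2dz=B\gamma(q)\eps\delta+O(\eps\delta^2),
\]
so it remains to expand $J_0(W_\xi)$.

We start with the scalar curvature. Since $\det\tilde g=1$, the Christoffel symbols satisfy $\Gamma^a_{ab}=0$ and $\tilde g^{ab}\Gamma^c_{ab}=-\partial_d\tilde g^{cd}$. Together with $\partial_c\tilde g^{ab}=-\Gamma^a_{cd}\tilde g^{db}-\Gamma^b_{cd}\tilde g^{ad}$, this gives
\[
R_{\tilde g}=\tilde g^{ab}\big(\partial_c\Gamma^c_{ab}-\Gamma^c_{ad}\Gamma^d_{bc}\big)=-\partial_{ab}\tilde g^{ab}+\tilde g^{ab}\Gamma^c_{ad}\Gamma^d_{bc}.
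\]
We insert the Taylor expansions
\begin{align*}
\tilde g^{ab}&=\delta_{ab}-k_{ab}+\tfrac12K_{ac}K_{bc}+O(|y|^5),\\
2\Gamma^c_{ad}&=\partial_aK_{cd}+\partial_dK_{ac}-\partial_cK_{ad}+O(|y|^2),
\end{align*}
and put $S=\partial_bK_{ac}\,\partial_aK_{bc}$. Since $K$ is divergence-free by \eqref{eq:K}, up to $O(|y|^3)$ the two terms of $R_{\tilde g}$ are $\partial_{ab}k_{ab}-\frac12S$ and $\frac12S-\frac14|\partial K|^2$. Hence
\begin{equation}\label{eq:R}
R_{\tilde g}=\partial_{ab}k_{ab}-\tfrac14|\partial K|^2+O(|y|^3).
\end{equation}
Now $\|W_\xi\|^2=\int(\tilde g^{ab}\partial_aw\,\partial_bw+c_nR_{\tilde g}w^2)dy$. We have $\int(|y|^5|\nabla w|^2+|y|^3w^2)dy=O(\delta^5)$, and removing the cut-off costs $O(\delta^{n-2})$. Therefore
\[
\|W_\xi\|^2=\kappa+L_1+\delta^4L_2+O(\delta^5),
\]
where
\begin{align*}
L_1&=\int\big(c_nw^2\partial_{ab}k_{ab}-k_{ab}\partial_aw\,\partial_bw\big)dy,\\
L_2&=\int\Big(\frac12|K\nabla U|^2-\frac{c_n}4|\partial K|^2U^2\Big)dy.
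\end{align*}

The term $L_1$ cancels against the logarithm. Indeed $\partial_bk_{nb}=0$ and $k_{in}=0$ on $\{t=0\}$ by \eqref{eq:k}, so two integrations by parts give
\[
L_1=\int k_{ab}\big(c_n\partial_{ab}(w^2)-\partial_aw\,\partial_bw\big)dy+c_n\int k_{nn}\partial_t(w^2)\,dz.
\]
Direct differentiation shows that
\[
c_n\partial_{ab}(U^2)-\partial_aU\partial_bU=-2(n-2)c_nD^{1-n}\delta_{ab}.
\]
As $\tr k=0$, the first integrand vanishes for $|y|\le\rho/2$. In the second we use $\partial_t(U_\delta^2)=-2(n-2)U_\delta^p$ on $\{t=0\}$, and $2c_n=1/p$. Recalling \eqref{eq:N}, we obtain
\[
\frac12L_1=-\frac{n-2}{2p}\tau+O(\delta^{n-2})=\frac\kappa p\log\frac{N(W_\xi)}{N_0}+O(\delta^5).
\]
Consequently $J_0(W_\xi)=\frac12L_2\delta^4+O(\delta^5)$.

Finally we compute $L_2$. By \eqref{eq:K},
\[
|K\nabla U|^2=(n-2)^2t^4|Tz|^2D^{-n},\qquad|\partial K|^2=|\partial A|^2+4t^2|T|^2.
\]
For fixed $t$ and a constant $\alpha>0$ we have
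\begin{gather*}
\int_{\R^{n-1}}D^{2-n}dz=\alpha(1+t)^{3-n},\qquad\int_{\R^{n-1}}D^{1-n}dz=\frac{(n-3)\alpha}{2(n-2)}(1+t)^{1-n},\\
\int_{\R^{n-1}}z_iz_jD^{-n}dz=\frac{\delta_{ij}}{2(n-1)}\int_{\R^{n-1}}D^{1-n}dz.
\end{gather*}
The first identity follows by scaling, the second by differentiating the first in $t$, and the third by parts. Integrating twice by parts in $t$, we get
\begin{align*}
\frac12\int|K\nabla U|^2dy&=c_n|T|^2\,\frac{(n-3)\alpha}2\int_0^\infty t^4(1+t)^{1-n}dt\\
&=c_n|T|^2\frac{6\alpha}{n-2}\int_0^\infty t^2(1+t)^{3-n}dt=\frac{6c_n}{n-2}|T|^2\int t^2U^2dy.
\end{align*}
Since $1-\frac6{n-2}=\frac{n-8}{n-2}$, this gives $\frac12L_2=-\beta(q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: conclusion}\label{sec:end}

We first check that the penalty vanishes at critical points of $I_\eps$.

\begin{lem}\label{lem:crit}
If $\delta_0$ is small enough, $\eps,\delta<\delta_0$ and $\xi=(\delta,q)$ is a critical point of $I_\eps$, then $u=W_\xi+\Phi_{\eps,\xi}$ is a critical point of $J_\eps$.
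\end{lem}

\begin{proof}
Put $\mu_a=\ell_a^\xi(\Phi)$. The equation $\partial_\phi F_\eps(\xi,\Phi)=0$ reads
\begin{equation}\label{eq:mult}
J_\eps'(u)=-\sum_a\mu_a\ell_a^\xi,
\end{equation}
so we must show that all $\mu_a$ vanish.

Choose a smooth orthonormal frame $(e_i)$ of $\partial M$ near $q$. By compactness we may assume uniform bounds on its derivatives. Consider the derivations $X_i=\delta e_i$, acting on the parameter $q$, and $X_n=\delta\partial_\delta$. Differentiating $y_q(q)=0$ shows that, at a fixed point of $\partial M$, the coordinates $z$ of the chart $y_q$ satisfy $X_iz_j=-\delta\big(\delta_{ij}+O(|z|)\big)$. On the boundary ball $\{|z|\le\rho\delta\}$, which supports the kernels of the $\ell_a^\xi$, we therefore have
\[
X_bW_\xi=-\delta^{-\frac{n-2}2}\big(j_b(y/\delta)+O(\delta)\big),\qquad X_b\big[\delta^{-\frac n2}(\chi j_a)(y_q/\delta)\big]=O(\delta^{-\frac n2}).
\]
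It follows that $\ell_a^\xi(X_bW_\xi)=-\mathcal G_{ab}+O(\delta)$ and $|(X_b\ell_a^\xi)(\Phi)|\le C\|\Phi\|=O(\delta)$. The derivative of $\Phi$ does not appear in $X_bI_\eps$, because $\partial_\phi F_\eps(\xi,\Phi)=0$. So, by \eqref{eq:mult},
\[
0=X_bI_\eps=J_\eps'(u)[X_bW_\xi]+\sum_a\mu_a\,(X_b\ell_a^\xi)(\Phi)=\sum_a\mu_a\big(\mathcal G_{ab}+O(\delta)\big)
\]
for $b=1,\dots,n$. Since $\mathcal G$ is invertible, all $\mu_a$ are zero.
\end{proof}

We can now prove Theorem \ref{thm:main}. Fix $q_*\in\partial M$ with $\gamma(q_*)>0$. After decreasing $\delta_0$, \eqref{eq:sandwich} and Lemma \ref{lem:energy} give, for $\eps,\delta<\delta_0$ and all $q\in\partial M$,
\[
I_\eps(\delta,q_*)\ge c\,\eps\delta-C\delta^4,\qquad I_\eps(\delta,q)\le C\eps\delta-c\,\delta^4.
\]
Let $\eps$ be small. The first inequality, with $\delta^3=c\eps/(2C)$, shows that the set $\{I_\eps\ge c'\eps^{4/3}\}$ is not empty, for some $c'>0$ independent of $\eps$. By the second, every point of this set satisfies
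\[
(c'/C)\,\eps^{1/3}\le\delta\le(C/c)^{1/3}\eps^{1/3}.
\]
The set is therefore compact in $(0,\delta_0)\times\partial M$, and $I_\eps$ attains its maximum at one of its points $\xi_\eps=(\delta_\eps,q_\eps)$.

By Lemma \ref{lem:crit}, $u_\eps=W_{\xi_\eps}+\Phi_{\eps,\xi_\eps}$ is a critical point of $J_\eps$, and \eqref{eq:v} turns it into a positive solution $v_\eps$ of \eqref{eq:P}. We have $\|\Phi_{\eps,\xi_\eps}\|=O(\eps^{2/3})$, hence $N(u_\eps)=N_0+O(\eps^{2/3})$ and
\[
\|v_\eps-W_{\xi_\eps}\|=O(\eps^{2/3}).
\]
Thus $(v_\eps)$ is bounded in $H^1(M)$. Also, the $L^p$ norm of $v_\eps$ on the boundary ball $\{|z|\le\delta_\eps\}$ around $q_\eps$ is bounded away from zero. This ball has area $O(\delta_\eps^{n-1})$, so it contains a point $x_\eps$ with
\[
v_\eps(x_\eps)\ge c\,\delta_\eps^{-\frac{n-2}2}.
\]
As $\delta_\eps=O(\eps^{1/3})$, this is the required lower bound, and $(v_\eps)$ blows up at every limit point $q_0\in\partial M$ of $(q_\eps)$ as $\eps\to0$. \qed

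\begin{rem}\label{rem:loc}
Although Theorem \ref{thm:main} does not need it, the same estimates identify the limit of the reduced functional. For $\psi\in\mathcal D$ put
\[
P_q(\psi)=\frac12\mathcal Q(\psi)+\frac12\sum_a\Big(\int\chi j_a\psi\,dz\Big)^2-\int K_{ij}\partial_iU\partial_j\psi\,dy,
\]
and let $\theta(q)=-\inf_{\mathcal D}P_q\ge0$. Then, locally uniformly on $(0,\infty)\times\partial M$,
\[
\eps^{-4/3}I_\eps(\lambda\eps^{1/3},q)\longrightarrow G(\lambda,q):=B\gamma(q)\lambda-\big(\beta(q)+\theta(q)\big)\lambda^4.
\]
To see this, let $\eps_m\to0$, $(\lambda_m,q_m)\to(\lambda,q)$ and $\delta_m=\lambda_m\eps_m^{1/3}$, and use a smooth frame near $q$. Let $\psi_m$ be bounded in $H^1(M)$, with rescalings converging to $\psi$ as in Lemma \ref{lem:convex}. By \eqref{eq:R} we have $R_{\tilde g}=O(|y|)$, so only the first term of \eqref{eq:grad} contributes at order $\delta^2$. Taylor's formula and \eqref{eq:limit} then give
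\[
\frac{F_{\eps_m}(\xi_m,\delta_m^2\psi_m)-J_{\eps_m}(W_{\xi_m})}{\delta_m^4}=P_q(\psi)+\frac12\Big(\|\psi_m\|^2-\int|\nabla\psi|^2dy\Big)+o(1).
\]
For $\psi_m=\delta_m^{-2}\Phi_{\eps_m,\xi_m}$, along any subsequence with convergent rescalings, the last bracket has nonnegative lower limit. If instead $\hat\psi_m$ is a fixed smooth function of bounded support, the bracket tends to zero, and such functions are dense in $\mathcal D$. Hence $\delta_m^{-4}\big(I_{\eps_m}(\xi_m)-J_{\eps_m}(W_{\xi_m})\big)\to-\theta(q)$, and Lemma \ref{lem:energy} gives the claim.

Consequently, if $(\lambda_0,q_0)$ is a strict local maximum point of $G$, we may maximize $I_\eps(\lambda\eps^{1/3},q)$ in a small neighborhood of it. The resulting solutions satisfy $q_\eps\to q_0$ without passing to a subsequence.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
In the Fermi coordinates of $g$ determined by $q$ and $(e_i)$, let
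\[
f=\tfrac12Z_{ij}z_iz_j+\tfrac12\omega t^2,\qquad g'=e^{2f}g,
\]
with a symmetric matrix $Z$ and a number $\omega$ to be chosen. Since $\partial_tf=0$ on $\{t=0\}$, the boundary is totally geodesic for $g'$ too. Since $f$ and $df$ vanish at $q$, passing from $g$ to $g'$ changes the Ricci tensor of $\partial M$ at $q$ by $-(n-3)Z-(\tr Z)\mathrm{Id}$. It changes the Ricci curvature of $M$ in the normal direction at $q$ by $-(n-1)\omega-\tr Z$. So there is exactly one pair $(Z,\omega)$ for which both quantities vanish for $g'$, and it depends linearly on the curvature of $g$ at $q$.

Let $y_q=(z,t)$ now be the Fermi coordinates of $g'$ determined by $q$ and $(e_i)$. In them $g'_{an}=\delta_{an}$, and $\partial_tg'=0$ on $\{t=0\}$. The usual second order expansion is
\[
g'_{ij}=\delta_{ij}+A_{ij}(z)+t^2T_{ij}+O(|y|^3),\qquad A_{ij}=-\tfrac13\bar R_{iljs}z_lz_s,\quad T_{ij}=-R_{ninj},
\]
where $\bar R$ and $R$ are the curvature tensors at $q$ of $\partial M$ and of $M$ for $g'$. By antisymmetry $A_{ij}z_j=0$. The two Ricci conditions give $\partial_jA_{ij}=0$ and $\tr A=\tr T=0$. In particular $\det g'=1+O(|y|^3)$.

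Set $\tilde g=(\det g')^{-1/n}g'$, which defines $\Lambda_q$, and $k=\log\tilde g$. Then \eqref{eq:k} and \eqref{eq:K} hold. If $K=0$, the whole curvature tensor of $\tilde g$ vanishes at $q$, and so does the Weyl tensor of $g$, by conformal invariance. Each step is equivariant under changes of basis and smooth in $(q,(e_i))$. The bundle of orthonormal frames of $\partial M$ is compact, so $\rho$ and all bounds can be taken uniform.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
The inversion $\iota(y)=(z,1+t)/D-(0,\frac12)$ maps $\R^n_+$ onto the ball $\mathbb B=\{|x|\le\frac12\}$ minus a boundary point. It pulls the Euclidean metric back to $U^{\frac4{n-2}}|dy|^2$. Thus $U^pdz$ corresponds to the area element of $\partial\mathbb B$, and $|\partial\mathbb B|=N_0$. Write $\psi=U\cdot(f\circ\iota)$. By \eqref{eq:conf} and density, $f\in H^1(\mathbb B)$ and
\[
\int|\nabla\psi|^2dy=\int_{\mathbb B}|\nabla f|^2+(n-2)\int_{\partial\mathbb B}f^2.
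\]
If $\bar f$ is the mean of $f$ on $\partial\mathbb B$, it follows that
\[
\mathcal Q(\psi)=\Big[\int_{\mathbb B}|\nabla f|^2-2\int_{\partial\mathbb B}(f-\bar f)^2\Big]+2(n-2)N_0\bar f^{\,2}.
\]
The harmonic extension is the unique minimizer of the Dirichlet integral with given trace. A homogeneous harmonic polynomial $Y$ of degree $m$ satisfies $\int_{\mathbb B}|\nabla Y|^2=2m\int_{\partial\mathbb B}Y^2$. Expanding the trace of $f$ in spherical harmonics, we see that the bracket is nonnegative and vanishes only for affine $f$. So $\mathcal Q(\psi)\ge0$, with equality only for linear $f$. The lemma follows, because $j_i=-(n-2)U\iota_i$ and $j_n=(n-2)U\iota_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} S. Almaraz, \emph{An existence theorem of conformal scalar-flat metrics on manifolds with boundary}, Pacific J. Math. 248 (2010), 1--22.

\bibitem{A2} S. Almaraz, \emph{A compactness theorem for scalar-flat metrics on manifolds with boundary}, Calc. Var. Partial Differential Equations 41 (2011), 341--386.

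\bibitem{A3} S. Almaraz, \emph{Blow-up phenomena for scalar-flat metrics on manifolds with boundary}, J. Differential Equations 251 (2011), 1813--1840.

\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{Br} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. 21 (2008), 951--979.

\bibitem{CL} A. Castro, A. C. Lazer, \emph{Applications of a max-min principle}, Rev. Colombiana Mat. 10 (1976), 141--149.

\bibitem{CMP} I. Ceresa Dussel, M. Medina, A. Pistoia, \emph{Weakly competing bubbles for a critical elliptic system in higher dimensions}, arXiv:2611.27737.

\bibitem{C} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. 57 (1984), 154--206.

\bibitem{E} J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. 136 (1992), 1--50.

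\bibitem{EPV} P. Esposito, A. Pistoia, J. V\'etois, \emph{The effect of linear perturbations on the Yamabe problem}, Math. Ann. 358 (2014), 511--560.

\bibitem{FO} V. Felli, M. Ould Ahmedou, \emph{Compactness results in conformal deformations of Riemannian metrics on manifolds with boundaries}, Math. Z. 244 (2003), 175--210.

\bibitem{GM1} M. Ghimenti, A. M. Micheletti, \emph{A compactness result for scalar-flat metrics on manifolds with umbilic boundary}, arXiv:1903.10990.

\bibitem{GM2} M. Ghimenti, A. M. Micheletti, \emph{Compactness results for linearly perturbed Yamabe problem on manifolds with boundary}, arXiv:1912.11482.

\bibitem{GM3} M. Ghimenti, A. M. Micheletti, \emph{Blowing up solutions for supercritical Yamabe problems on manifolds with umbilic boundary}, arXiv:2009.00422.

\bibitem{GMP1} M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{Linear perturbation of the Yamabe problem on manifolds with boundary}, arXiv:1611.01336.

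\bibitem{GMP2} M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{Blow-up phenomena for linearly perturbed Yamabe problem on manifolds with umbilic boundary}, arXiv:1804.05559.

\bibitem{GKMW} L. Gong, S. Kim, M. Musso, J. Wei, \emph{On critical dimensions for compactness in the boundary Yamabe problem, I}, arXiv:2609.39945.

\bibitem{LP} J. M. Lee, T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{M} F. C. Marques, \emph{Existence results for the Yamabe problem on manifolds with boundary}, Indiana Univ. Math. J. 54 (2005), 1599--1620.

\bibitem{R} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\end{thebibliography}

\end{document}
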